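\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{\sc The sharp range of H\"older continuity for doubly nonlinear nonlocal parabolic equations with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponents for which bounded weak solutions of $\partial_t(|u|^{q-1}u)+\mathcal Lu=0$ are H\"older continuous. Here $\mathcal L$ is an operator of fractional $p$-Laplace type with measurable coefficients, whose jump measure satisfies a tail bound and a Poincar\'e inequality. If the jump measure dominates an elliptic L\'evy measure, however singular, then H\"older continuity holds for all $p>1$ and $q>0$. For the general class it holds exactly outside two explicit ranges of exponents. In these ranges we construct bounded discontinuous solutions for a kernel whose energy is comparable to that of the fractional $p$-Laplacian. Both statements are extreme cases of one sharp criterion, which involves the number of directions in which a L\'evy measure is dominated.

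\medskip
\noindent Key words: Doubly nonlinear parabolic equation, fractional $p$-Laplace equation, singular kernels, H\"older continuity, discontinuous solutions, De Giorgi's method.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35B65, 35K65, 35K67, 35R11, 47G20.
\end{abstract}

\section{Introduction}

The subject of this article is the continuity of bounded weak solutions, of arbitrary sign, to
\begin{equation}\label{maineqn}
\partial_t(|u|^{q-1}u)+\mathcal Lu=f\quad\text{in }\Omega\times I,\qquad 1<p<\infty,\quad q>0.
\end{equation}
Here $\Omega\subset\R^n$ is open, $I$ is an open interval, $f$ is bounded and
\[
\mathcal Lu(x,t)=\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,a(x,y,t)\,\mu(x,dy).
\]
The coefficient $a$ is measurable, symmetric in $x,y$ and takes values in $[\Lambda^{-1},\Lambda]$, and $\mu$ is a symmetric jump measure of order $s\in(0,1)$. The standard choice is
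\begin{equation}\label{standard}
\mu(x,dy)=|x-y|^{-n-ps}\,dy.
\end{equation}
For this choice Banerjee, Garain and Kinnunen \cite{BGK} proved that weak supersolutions have lower semicontinuous representatives, and they recorded the H\"older continuity of solutions as an open question. We answer this question for all exponents. We also solve the corresponding problem for the much larger class of measures that only satisfy a tail bound and a Poincar\'e inequality, where the answer is different.

Suppose that $\mu$ belongs to this class and dominates an elliptic L\'evy measure on a subspace of dimension $d$. For $d=0$ this is no restriction. Put $N=n-d$. Our main results, Theorem \ref{thm1} and Theorem \ref{thm2}, say that the bounded weak solutions of all such equations are H\"older continuous if and only if
\begin{equation}\label{range}
\min\{1,q\}\ge p-1\qquad\text{or}\qquad \max\{1,q\}\,(N-ps)\le N(p-1).
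\end{equation}
The exponents excluded by \eqref{range} form the two ranges
\begin{equation}\label{bad}
2<p<\frac Ns,\quad q>\frac{N(p-1)}{N-ps}\qquad\text{and}\qquad p<\frac{2N}{N+s},\quad q<p-1 .
\end{equation}

For $d=n$ these ranges are empty. Thus H\"older continuity holds for all $p>1$ and $q>0$ for \eqref{standard}, for measures carried by the coordinate axes, and even for suitable purely atomic measures. We prove the same for measures in our class that are bounded below by the kernel \eqref{standard} on a fixed portion of each ball around $x$.

For $d=0$ both ranges are genuine obstructions. A bounded solution can be discontinuous for the measure obtained by restricting \eqref{standard} to the set $\{e^{-1}<|x|/|y|<e\}$, although this restriction changes the energy only by a bounded factor. Consequently, continuity of solutions to \eqref{maineqn} is not stable under comparability of energies. Both nonlinearities are needed for this, since \eqref{range} always holds when $q=1$ or $p=2$.

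For the measure \eqref{standard}, H\"older continuity is known in several cases. For $q=1$ it is due to Liao \cite{Liao} and to Adimurthi, Prasad and Tewary \cite{APT}. Kim, Lee and Prasad \cite{KLP} treated $p=2$, Adimurthi \cite{Ad} treated $q=p-1$, and Li \cite{Li} treated $p>2$, $q<p-1$. The mixed regimes, in which $p-1$ lies strictly between $1$ and $q$, were studied by Adimurthi and Modasiya \cite{AM} and by Savchenko, Skrypnik and Yevgenieva \cite{SSY}. The latter work covers the mixed exponents with $\max\{1,q\}(n-ps)<n(p-1)$. We are not aware of earlier results on or beyond this threshold, even for $a\equiv1$.

Kernels without pointwise bounds have been studied extensively for linear equations, see Felsinger and Kassmann \cite{FK}, Dyda and Kassmann \cite{DK}, and Chaker, Kassmann and Weidner \cite{CKW}. Schleef \cite{Sch} proved H\"older continuity for nonlinear elliptic equations under a tail bound and a Poincar\'e inequality. Harnack's inequality is false in this generality, already for linear equations \cite{BS}.

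The closest work concerns the local equation, for which the theory of signed solutions began with \cite{BDL}. Following \cite{CHSSY,Sk}, Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHSL} showed that \eqref{range}, with $s=1$ and $N=n$, is the sharp condition for local equations with measurable coefficients. They reach the critical exponents with logarithmic cutoff functions, and their counterexamples are self-similar. Lemma \ref{mass} and the ansatz in Theorem \ref{thm2} are nonlocal counterparts of these two devices.

Our argument is by compactness. If the oscillation does not decay, then a blow-up limit approaches both of its extreme values at the origin. Near each of these values the diffusion is either slow or fast. If the two behaviors agree, we reach a contradiction with qualitative forms of the arguments of DiBenedetto and of Chen and DiBenedetto, see \cite[Chapters III and IV]{Dibe}. In the mixed case the limit becomes constant at the final time, which bounds its mass at earlier times from above. On the other hand, the jumps spread the singularity over the whole $d$-dimensional subspace, and this bounds the mass from below. The two bounds are incompatible under \eqref{range}. The spreading step uses the coercive cross term in the energy estimate, familiar from \cite{CCV,Cozzi,Liao}, as a source term. The method gives no explicit H\"older exponent. The coefficients in our counterexamples depend on time, and we make no sharpness claim for time independent coefficients.

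The plan of the article is the following. Section 2 contains the assumptions and the main results. In Section 3 we prove an energy estimate for general monotone test functions. Section 4 is devoted to De Giorgi type lemmas and blow-up limits, and the main results are proved in Section 5.

\section{Preliminaries and main results}

The numbers $n\ge1$, $p>1$, $q>0$, $s\in(0,1)$ and $\Lambda\ge1$ are called the data. Unless stated otherwise, positive constants $c$ and $C$ depend only on the data. We use the backward cylinders
\[
Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^{ps},t_0),\qquad Q_r=Q_r(0,0).
\]

Let $\mu(x,\cdot)$, $x\in\R^n$, be a measurable family of Borel measures such that $\mu(x,\{x\})=0$ and $d\mu=\mu(x,dy)\,dx$ is symmetric. By symmetry, $|E|=0$ implies $\mu(x,E)=0$ for almost every $x$. Hence the quantities
\begin{align*}
\E(w;A)&=\iint_{A\times A}|w(x)-w(y)|^p\,d\mu,\\
\E_t(w,\varphi)&=\frac12\iint|w(x)-w(y)|^{p-2}(w(x)-w(y))(\varphi(x)-\varphi(y))\,a(x,y,t)\,d\mu
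\end{align*}
do not depend on the choice of Borel representatives. Our basic assumptions are that, for all $x\in\R^n$, $r>0$ and bounded measurable $w$,
\begin{gather}
\mu(x,\R^n\setminus B_r(x))\le\Lambda r^{-ps},\tag{U}\\
\int_{B_r(x)}|w-w_{B_r(x)}|^p\,dy\le\Lambda r^{ps}\,\E(w;B_{\Lambda r}(x)),\tag{P}
\end{gather}
where $w_B$ is the mean value of $w$ over $B$.

For $0\le d\le n$ we write $N=n-d$, $x=(x',x'')\in\R^d\times\R^N$ and $V=\R^d\times\{0\}$. We say that (L$_d$) holds if there is a symmetric measure $\nu$ on $V$ such that
\begin{equation}
\mu(x,x+E)\ge\nu(E)\qquad\text{and}\qquad\int_{\{|z|\le r\}}|z\cdot\omega|^p\,d\nu(z)\ge\Lambda^{-1}r^{p-ps}\tag{L$_d$}
\end{equation}
for all $x\in\R^n$, Borel sets $E\subset V$, $r>0$ and unit vectors $\omega\in V$. Condition (L$_0$) is void. For $p=2$ and $d=n$ the second inequality is the usual ellipticity condition for L\'evy measures, see \cite{FR}. Finally, we say that (D) holds if, for all $x$, $r$ and Borel sets $E$,
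\begin{equation}
|E|\le\Lambda^{-1}r^n\quad\text{implies}\quad\mu(x,B_r(x)\setminus E)\ge\Lambda^{-1}r^{-ps}.\tag{D}
\end{equation}
This is implied by the density condition of \cite{CS}, which is modeled on the Boltzmann equation. All four conditions are preserved if $\mu(x,E)$ is replaced by $r^{ps}\mu(x_0+rx,x_0+rE)$.

It is convenient to work with the scaled seminorm of $W^{s/p,p}$,
\[
[w]_{B_r}^p=r^s\int_{B_r}\int_{B_r}\frac{|w(x)-w(y)|^p}{|x-y|^{n+s}}\,dx\,dy .
\]
Since $s<n$, the Sobolev inequality \cite[Theorem 6.7]{Hitch} gives
\begin{equation}\label{sob}
\Big(r^{-n}\int_{B_r}|w|^{\frac{np}{n-s}}\,dx\Big)^{1-\frac sn}\le Cr^{-n}\Big([w]_{B_r}^p+\int_{B_r}|w|^p\,dx\Big).
\end{equation}

\begin{Lemma}\label{semi}
Assume {\rm(P)}. For concentric balls with $r<R\le2r$ and bounded measurable $w$,
\[
[w]_{B_r}^p\le C\Big(\frac r{R-r}\Big)^{n+p+1}r^{ps}\,\E(w;B_R).
\]
\end{Lemma}

\begin{proof}
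Let $r=1$ and $\rho_0=(R-1)/(2\Lambda)$. Let $D(\rho)$ be the Lebesgue integral of $|w(x)-w(y)|^p$ over the pairs $x,y\in B_1$ with $|x-y|<\rho$. For $\rho\le\rho_0$, apply (P) to the balls of radius $2\rho$ centered at a maximal $\rho$-separated subset of $B_1$. By bounded overlap,
\[
D(\rho)\le C\rho^{n+ps}\E(w;B_R).
\]
A dyadic summation shows that the pairs with $|x-y|<\rho_0$ contribute at most $C\E(w;B_R)$ to the seminorm. The other pairs contribute at most $\rho_0^{-n-s}D(2)$. Let $l$ be the least integer with $2/l\le\rho_0$, and divide the segment from $x$ to $y$ into $l$ equal parts. The map from $(x,y)$ to the endpoints of one part has Jacobian $l^{-n}$. Hence $D(2)\le l^{n+p}D(2/l)\le Cl^p\E(w;B_R)$.
\end{proof}

\begin{Lemma}\label{levy}
Assume {\rm(U)} and {\rm(L$_d$)}. There exists $\vartheta\in(0,1)$, depending only on the data, such that
\begin{equation}\label{hit}
\nu(\{z:|z-y|\le\vartheta|y|\})\ge c|y|^{-ps}\quad\text{for every }y\in V\setminus\{0\}.
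\end{equation}
If $d=n$, then {\rm(P)} holds with a constant depending only on the data.
\end{Lemma}

\begin{proof}
By (U) we have $\int\min\{|z|,\epsilon r\}^p\,d\nu\le C(\epsilon r)^{p-ps}$. For small $\epsilon$, condition (L$_d$) and the symmetry of $\nu$ therefore give
\[
\nu(\{|z|\le r,\ z\cdot\omega\ge\epsilon r\})\ge(4\Lambda)^{-1}r^{-ps}.
\]
With $r=\epsilon|y|$ and $\omega=y/|y|$ we obtain \eqref{hit} for $\vartheta^2=1-\epsilon^2$.

Let $d=n$ and $|y_0|\le2$. As long as $y_i\ne0$, by \eqref{hit} we can select $z_i$ with $|y_i-z_i|\le\vartheta|y_i|$ and
\[
\int_{B_5}|w(x+z_i)-w(x)|^p\,dx\le C|y_i|^{ps}\E(w;B_9),
\]
and we put $y_{i+1}=y_i-z_i$. The partial sums of $\sum z_i$ have length at most $4$ and converge to $y_0$. Hence
\[
\|w(\cdot+y_0)-w\|_{L^p(B_1)}\le C\sum_i\vartheta^{is}\,\E(w;B_9)^{1/p}.
\]
Integration in $y_0$ and scaling give (P).
\end{proof}

\begin{Definition}\label{weak}
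A function $u\in L^\infty(\R^n\times I)$ is a weak solution of \eqref{maineqn} if $\int_{I'}\E(u(\cdot,t);\Omega')\,dt<\infty$ whenever $\Omega'\times I'\Subset\Omega\times I$, and
\[
-\iint|u|^{q-1}u\,\partial_t\varphi\,dx\,dt+\int\E_t(u,\varphi)\,dt=\iint f\varphi\,dx\,dt
\]
for every bounded $\varphi$ with compact support in $\Omega\times I$ such that $\partial_t\varphi$ is bounded and $\int\E(\varphi(\cdot,t);\R^n)\,dt<\infty$.
\end{Definition}

The integrals converge by (U) and H\"older's inequality. For the measure \eqref{standard}, every weak solution in the sense of \cite{BGK} is a weak solution in this sense. Our first main result is the following.

\begin{Theorem}\label{thm1}
Assume {\rm(U)}, {\rm(P)} and one of the following conditions:
\begin{itemize}
\item[\rm(i)] {\rm(L$_d$)} holds for some $0\le d\le n$, and \eqref{range} holds with $N=n-d$;
\item[\rm(ii)] {\rm(D)} holds.
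\end{itemize}
Then there exist $\alpha\in(0,1)$ and $C$, depending only on the data, with the following property. Let $M>0$ and $\mathcal Q_\rho=B_\rho(x_0)\times(t_0-M^{q+1-p}\rho^{ps},t_0)$. If $u$ is a weak solution of \eqref{maineqn} in $\mathcal Q_r$ with $\|u\|_\infty\le M$ and $\|f\|_\infty\le M^{p-1}r^{-ps}$, then
\[
\essosc_{\mathcal Q_\rho}u\le CM\Big(\frac\rho r\Big)^\alpha\quad\text{for every }0<\rho\le r.
\]
In particular, every weak solution has a locally H\"older continuous representative.
\end{Theorem}

By Lemma \ref{levy}, the case $d=n$ takes a simple form.

\begin{Corollary}\label{cor}
Assume {\rm(U)} and {\rm(L$_n$)}. Then the conclusion of Theorem \ref{thm1} holds for all $p>1$, $q>0$ and $s\in(0,1)$. This applies, in particular, to the measure \eqref{standard}.
\end{Corollary}

\begin{Remark}
Global boundedness is assumed only for convenience. Suppose that $u$ is bounded in $B_{2r}\times I$ and that $\int_{\R^n\setminus B_{2r}}|u(y,t)|^{p-1}\mu(x,dy)$ is bounded in $B_r\times I$. Truncating $u$ outside $B_{2r}$ changes $f$ in $B_r\times I$ by a bounded function, so Theorem \ref{thm1} applies.
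\end{Remark}

Our second main result shows that \eqref{range} is sharp for every $d$.

\begin{Theorem}\label{thm2}
Let $0\le d\le n$ and suppose that \eqref{range} fails for $N=n-d$. Then there exist $\Lambda$, a measure $\mu$ satisfying {\rm(U)}, {\rm(P)} and {\rm(L$_d$)}, a coefficient $a$, and a weak solution $0\le u\le1$ of \eqref{maineqn} in $\R^n\times\R$ with $f=0$, such that
\[
\essosc_{Q_r(z,0)}u=1\quad\text{for every $r>0$ and $z\in V$.}
\]
For $d=0$ we may take $\mu$ to be the restriction of \eqref{standard} to $\{e^{-1}<|x|/|y|<e\}$. This measure satisfies
\begin{equation}\label{comparable}
\E(w;\R^n)\le\int_{\R^n}\int_{\R^n}\frac{|w(x)-w(y)|^p}{|x-y|^{n+ps}}\,dx\,dy\le C\,\E(w;\R^n)
\end{equation}
for every bounded measurable $w$.
\end{Theorem}

\section{The energy estimate}

In this section and the next we assume (U) and (P). Rescaling the range of a solution to $[0,1]$ replaces $\beta(\sigma)=|\sigma|^{q-1}\sigma$ by one of the functions
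\[
b^m(\sigma)=\frac{\beta(m+\sigma)-\beta(m)}{\beta(m+1)-\beta(m)},\qquad0\le\sigma\le1,\quad m\in\R .
\]
Let $\mathcal B$ consist of these functions and the identity, which is their limit as $|m|\to\infty$. Then $\mathcal B$ is a compact subset of $C[0,1]$. If $b\in\mathcal B$ and $0\le l<l+\omega\le1$, then the functions
\[
\hat b(\sigma)=1-b(1-\sigma)\qquad\text{and}\qquad\frac{b(l+\omega\sigma)-b(l)}{b(l+\omega)-b(l)}
\]
also belong to $\mathcal B$. Moreover,
\begin{equation}\label{bprop}
b(\sigma_2)-b(\sigma_1)\ge c\,b(k)\Big(\frac{\sigma_2-\sigma_1}k\Big)^{\max\{1,q\}},\qquad0\le\sigma_1<\sigma_2\le k\le1 .
\end{equation}
Indeed, it suffices to take $k=1$. Then \eqref{bprop} is elementary for $|m|\le3$, and for $|m|>3$ the derivative of $b^m$ is comparable to $1$.

A \emph{normalized solution} in $\Omega\times I$, with parameters $b\in\mathcal B$ and $\delta\ge0$, is a function $v:\R^n\times I\to[0,1]$ which solves
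\[
\partial_tb(v)+\mathcal Lv=f,\qquad|f|\le\delta,
\]
in the sense of Definition \ref{weak}. Then $\hat v=1-v$ is a normalized solution with parameters $\hat b$ and $\delta$.

Let $0<k\le1$. We call a continuous function $h:[0,1]\to[0,\infty)$ \emph{admissible with level $k$} if $h\in C^1[0,k]$, $h'<0$ on $[0,k]$ and $h=0$ on $(k,1]$. We associate with it
\[
G(\sigma)=\int_\sigma^1h\,db,\qquad H(\sigma)=\int_\sigma^1|h'(\rho)|^{1/p}\,d\rho,\qquad
W(\sigma)=\begin{cases}\max_{[0,\sigma]}h^p|h'|^{1-p},&\sigma\le k,\\0,&\sigma>k.\end{cases}
\]
By a cutoff function we mean a nonnegative Lipschitz function $\phi$ with compact support in $\Omega$. We put
\[
\Gamma_\phi(x)=\int_0^\infty\Big(\phi(x)-\inf_{B_\rho(x)}\phi\Big)^p\frac{d\rho}{\rho^{1+ps}} .
\]
This function vanishes where $\phi$ does, and $\Gamma_\phi\le C\|\nabla\phi\|_\infty^{ps}$ if $\phi\le1$. Differential inequalities in $t$ are understood in the sense of distributions.

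\begin{Lemma}\label{energy}
Let $v$ be a normalized solution, $h$ admissible with level $k$, and $\phi$ a cutoff function. Then
\begin{equation}\label{en}
\begin{split}
\frac d{dt}\int G(v)\phi^p\,dx&+c\iint|H(v(x,t))-H(v(y,t))|^p\min\{\phi(x),\phi(y)\}^p\,d\mu\\
&+c\iint h(v(x,t))\phi(x)^p\,(v(y,t)-k)_+^{p-1}\,d\mu\\
&\le C\int W(v)\Gamma_\phi\,dx+\delta\int h(v)\phi^p\,dx .
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
\textbf{The time derivative.} Let $0\le\zeta\in C_c^\infty(I)$ and use the test function
\[
\varphi_\epsilon(x,t)=\frac{\phi(x)^p}\epsilon\int_t^{t+\epsilon}h(v(x,t'))\zeta(t')\,dt'.
\]
Since $h$ is nonincreasing, $(b(\sigma_2)-b(\sigma_1))h(\sigma_2)\le G(\sigma_1)-G(\sigma_2)$ for all $\sigma_1,\sigma_2$. Thus
\begin{align*}
-\iint b(v)\partial_t\varphi_\epsilon\,dx\,dt&=\iint\frac{b(v(x,t))-b(v(x,t-\epsilon))}\epsilon\,h(v(x,t))\,\zeta\phi^p\,dx\,dt\\
&\le\iint G(v)\,\frac{\zeta(t+\epsilon)-\zeta(t)}\epsilon\,\phi^p\,dx\,dt .
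\end{align*}
As $\epsilon\to0$, the differences $\varphi_\epsilon(x,t)-\varphi_\epsilon(y,t)$ converge in $L^p(d\mu\,dt)$ to those of $h(v)\zeta\phi^p$. Consequently,
\[
\frac d{dt}\int G(v)\phi^p\,dx\le\E_t(v,h(v)\phi^p)+\delta\int h(v)\phi^p\,dx .
\]

\noindent\textbf{The nonlocal term.} We suppress $t$. By symmetry, $\E_t(v,h(v)\phi^p)$ is the integral of
\[
Z=A^{p-1}\big(h(v(x))\phi(x)^p-h(v(y))\phi(y)^p\big),\qquad A=v(x)-v(y),
\]
over $\{A>0\}$ with respect to $a\,d\mu$. Put $X=|H(v(x))-H(v(y))|^p\min\{\phi(x),\phi(y)\}^p$.

If $v(x)>k$, then $h(v(x))=H(v(x))=0$, and $H(v(y))^p\le A^{p-1}h(v(y))$ by H\"older's inequality. Hence
\[
Z\le-\tfrac12X-\tfrac12h(v(y))\phi(y)^p(v(x)-k)^{p-1}.
\]
If $v(x)\le k$, let $v_\theta=v(y)+\theta A$ and $\phi_\theta=\phi(y)+\theta(\phi(x)-\phi(y))$. By the inequalities of Young and Jensen,
\begin{align*}
Z&=\int_0^1\Big(h'(v_\theta)A^p\phi_\theta^p+p\,h(v_\theta)(A\phi_\theta)^{p-1}(\phi(x)-\phi(y))\Big)\,d\theta\\
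&\le-\frac12\int_0^1|h'(v_\theta)|A^p\phi_\theta^p\,d\theta+CW(v(x))(\phi(x)-\phi(y))_+^p\\
&\le-\tfrac12X+CW(v(x))(\phi(x)-\phi(y))_+^p .
\end{align*}
Finally, (U) and Fubini's theorem give $\int(\phi(x)-\phi(y))_+^p\,\mu(x,dy)\le\Lambda ps\,\Gamma_\phi(x)$.
\end{proof}

Combining \eqref{en} with Lemma \ref{semi}, we obtain an inequality in which $\mu$ no longer appears. For concentric balls with $r<R\le2r$,
\begin{equation}\label{class}
\begin{split}
\frac d{dt}\int G(v)\phi^p\,dx&+c\Big(\frac{R-r}r\Big)^{n+p+1}\frac{(\inf_{B_R}\phi)^p}{r^{ps}}\,[H(v)]_{B_r}^p\\
&\le C\int W(v)\Gamma_\phi\,dx+\delta\int h(v)\phi^p\,dx .
\end{split}
\end{equation}
We denote by $\mathcal S(b,\delta)$ the class of measurable functions $v:\Omega\times I\to[0,1]$ which satisfy \eqref{class}, with these constants, for all admissible $h$, all cutoff functions and all such balls in $\Omega$.

\section{De Giorgi type lemmas and blow-up limits}

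The first lemma is a version of \cite[Lemmas 4.3 and 4.4]{BGK} for the class $\mathcal S(b,\delta)$. The intrinsic time for the level $k$ and the radius $r$ is
\[
T_b(k,r)=b(k)k^{1-p}r^{ps}.
\]

\begin{Lemma}\label{DG}
There exists $\tau>0$, depending only on the data, with the following property. Let $v\in\mathcal S(b,\delta)$, $0<k\le1$, $B_{2r}\Subset\Omega$, $\delta r^{ps}\le k^{p-1}$ and $T=T_b(k,r)$. All time intervals below are assumed to lie in $I$.
\begin{itemize}
\item[\rm(i)] If $|\{v\le k\}\cap(B_{2r}\times(t_0-2T,t_0))|\le\tau r^nT$, then $v\ge k/2$ a.e.\ in $B_r\times(t_0-T,t_0)$.
\item[\rm(ii)] If $v\ge k$ a.e.\ in $B_{2r}\times(t_1-\epsilon,t_1)$ for some $\epsilon>0$, and $t_1<t_0\le t_1+\tau T$, then $v\ge k/2$ a.e.\ in $B_r\times(t_1,t_0)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), let $k_i=(1+2^{-i})k/2$, $r_i=(1+2^{-i})r$, $I_i=(t_0-(1+2^{-i})T,t_0)$ and
\[
y_i(t)=r^{-n}|\{v(\cdot,t)\le k_i\}\cap B_{r_i}|,\qquad Y_i=\frac1T\int_{I_i}y_i\,dt .
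\]
Take $h(\sigma)=(k_i-\sigma)_+$. Then $H=h$, $W\le k^p$ and $G\le kb(k)$, and these functions vanish above $k_i$. By \eqref{bprop} we have $G\ge C^{-i-1}kb(k)$ on $[0,k_{i+1}]$. Apply \eqref{class} with a standard cutoff function which equals $1$ on $B_{(r_i+r_{i+1})/2}$ and vanishes outside $B_{r_i}$. Multiply by a function of $t$ which vanishes at the left end of $I_i$ and equals $1$ on $I_{i+1}$, and integrate. Since $kb(k)/T=k^pr^{-ps}\ge\delta k$, we get
\[
\esssup_{I_{i+1}}y_{i+1}+\frac1{Tk^pr^n}\int_{I_{i+1}}[(k_i-v)_+]^p_{B_{r_{i+1}}}\,dt\le C^{i+1}Y_i .
\]
By \eqref{sob} it follows that $T^{-1}\int_{I_{i+1}}y_{i+1}^{1-s/n}\,dt\le C^{i+1}Y_i$. Therefore $Y_{i+1}\le C^{i+1}Y_i^{1+s/n}$. This recursion implies $Y_i\to0$ if $Y_0$ is below a constant depending only on the data, see \cite[Chapter I, Lemma 4.1]{Dibe}.

For (ii), take $I_i=(t_1,t_0)$ for every $i$. No cutoff in time is needed, because $G(v)\phi^p=0$ just before $t_1$. The same recursion holds, and $Y_0\le|B_2|\tau$.
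\end{proof}

The next lemma exploits the third term in \eqref{en}. Jumps into a set where $v$ is positive produce positivity without any waiting time, for all exponents.

\begin{Lemma}\label{source}
For every $\eta\in(0,1)$ there exists $\kappa>0$, depending only on $\eta$ and the data, with the following property. If $v$ is a normalized solution in $Q_1(x_0,t_0)$ with $\delta\le\kappa$, and
\[
\mu(x,\{v(\cdot,t)\ge\eta\})\ge\eta\quad\text{for a.e. }(x,t)\in Q_\eta(x_0,t_0),
\]
then $v\ge\kappa$ a.e.\ in $Q_\kappa(x_0,t_0)$.
\end{Lemma}

\begin{proof}
Let $(x_0,t_0)=(0,0)$, $k\le\eta/4$ and $T=T_b(k,r)$. Suppose that
\begin{equation}\label{fit}
B_{3r}\times(-3T,0)\subset Q_\eta\qquad\text{and}\qquad\delta r^{ps}\le k^{p-1}.
\end{equation}
Use \eqref{en} with $h(\sigma)=(2k-\sigma)_+$ and with cutoffs in space and time that equal $1$ on $B_{2r}\times(-2T,0)$. By assumption, $\int(v(y,t)-2k)_+^{p-1}\mu(x,dy)\ge c\eta^p$ a.e.\ in $Q_\eta$. Since $b(2k)\le Cb(k)$ by \eqref{bprop}, we obtain
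\[
\eta^pk\,|\{v\le k\}\cap(B_{2r}\times(-2T,0))|\le C_0k^pr^{-ps}\,r^nT .
\]
Define $r$ by $r^{ps}=C_0k^{p-1}/(\tau\eta^p)$, so that $T=C_0b(k)/(\tau\eta^p)$. As $\mathcal B$ is equicontinuous, \eqref{fit} holds if $k$ and $\delta$ are small in terms of $\eta$ and the data. Fix such a $k$. Lemma \ref{DG}(i) gives $v\ge k/2$ in $B_r\times(-T,0)$, and $T$ is bounded below by \eqref{bprop}.
\end{proof}

As in \cite{BGK}, we assign pointwise values by means of earlier times, setting
\[
v_*(x,t)=\lim_{r\to0}\essinf_{Q_r(x,t)}v .
\]
We write $\hat v_*$ for $(1-v)_*$.

\begin{Lemma}\label{compact}
For $j\in\mathbb N$, let $v_j$ be a normalized solution in $Q_j$ with parameters $b_j$ and $\delta_j$, where $\delta_j\to0$. The measures $\mu_j$ and the coefficients $a_j$ may vary, but the data are fixed. Then, along a subsequence, $b_j\to b\in\mathcal B$ uniformly, $v_j\to v$ a.e.\ in $\R^n\times(-\infty,0)$, and the following assertions hold.
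\begin{itemize}
\item[\rm(i)] $v\in\mathcal S(b,0)$ in $\R^n\times(-\infty,0)$.
\item[\rm(ii)] For every cutoff function $\phi$, the functions $\int b_j(v_j)\phi\,dx$ and $\int b(v)\phi\,dx$ of $t$ have continuous representatives on $[-1,0]$, and the former converge uniformly to the latter.
\item[\rm(iii)] $v_*(x_0,0)>0$ if and only if, for some $\kappa>0$, we have $v_j\ge\kappa$ a.e.\ in $Q_\kappa(x_0,0)$ for all large $j$.
\end{itemize}
The same assertions hold for $\hat v_j$, $\hat v$, $\hat b_j$ and $\hat b$.
\end{Lemma}

\begin{proof}
By \eqref{en} with $h(\sigma)=1-\sigma$, the energies $\int_{-R}^0\E(v_j;B_R)\,dt$, formed with $\mu_j$, are bounded as $j\to\infty$ for each fixed $R$. If $\phi$ is a cutoff function in $B_R$, then $|\E_t(v_j,\phi)|\le C(\phi,R)(1+\E(v_j;B_R))^{(p-1)/p}$. The equation now shows that the functions $t\mapsto\int b_j(v_j)\phi\,dx$ are bounded in $C^{1/p}[-R,0]$. By the Arzel\`a--Ascoli theorem, any fixed spatial mollification of the sequence $b_j(v_j)$ is locally precompact. By Lemma \ref{semi} and the equicontinuity of $\mathcal B$, these mollifications approximate $b_j(v_j)$ in $L^1$ on bounded sets, uniformly in $j$. Hence a subsequence of $b_j(v_j)$ converges a.e. We may assume that $b_j\to b$ uniformly. Then $b_j^{-1}\to b^{-1}$ uniformly, so $v_j\to v$ a.e., and (ii) follows.

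For fixed $h$, the functions $G$ formed with $b_j$ converge uniformly to the one formed with $b$, and $W$ is bounded and upper semicontinuous. Thus (i) follows from Fatou's lemma.

If $v\ge2k>0$ a.e.\ in $Q_\rho(x_0,0)$, then $|\{v_j\le k\}\cap Q_\rho(x_0,0)|\to0$. Lemma \ref{DG}(i), with a small fixed radius, gives the lower bound for $v_j$ in (iii). The converse is clear.
\end{proof}

In the rest of this section $v$ and $b$ are limits as in Lemma \ref{compact}, and constants may also depend on $v$ and $b$. Near $\sigma=0$ we have
\begin{equation}\label{ends}
b'(\sigma)\asymp\sigma^{q_0-1},\qquad\hat b'(\sigma)\asymp\sigma^{q_1-1},\qquad(q_0,q_1)\in\{(1,1),(q,1),(1,q)\},
\end{equation}
where $\asymp$ denotes comparability. The last two pairs correspond to $m=0$ and $m=-1$. In particular, $T_b(k,r)\asymp k^{q_0+1-p}r^{ps}$.

We record a logarithmic estimate. Suppose that, for some $R,k_0,\alpha_0>0$ and an interval $I'$,
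\begin{equation}\label{measure}
|\{v(\cdot,t)\ge k_0\}\cap B_R|\ge\alpha_0\quad\text{for a.e. }t\in I'.
\end{equation}
For $0<2\epsilon<k\le k_0$ take $h(\sigma)=((\sigma+\epsilon)^{1-p}-(k+\epsilon)^{1-p})_+$, and denote the associated function $G$ by $G_{k,\epsilon}$. Then $W\le(p-1)^{1-p}$ and $H(\sigma)=(p-1)^{1/p}\log_+\frac{k+\epsilon}{\sigma+\epsilon}$. Let $\phi=(2R-|x|)_+$ and $R\le r<2R$. In the seminorm in \eqref{class} we keep only the pairs with $v(x,t)\le\epsilon$ and $v(y,t)\ge k_0$. This gives
\begin{equation}\label{log}
\frac d{dt}\int G_{k,\epsilon}(v)\phi^p\,dx+c_1\Big(\log\frac k{2\epsilon}\Big)^p|\{v(\cdot,t)\le\epsilon\}\cap B_r|\le C_1\quad\text{in }I',
\end{equation}
where $c_1$ and $C_1$ depend on $R$, $r$ and $\alpha_0$, but not on $k$, $\epsilon$ or $I'$.

\begin{Lemma}\label{slow}
If $q_0<p-1$ and $q_1<p-1$, then $v_*(0,0)>0$ or $\hat v_*(0,0)>0$.
\end{Lemma}

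\begin{proof}
Suppose that $\hat v_*(0,0)=0$. Since $T_{\hat b}(k,r)\to\infty$ as $k\to0$, Lemma \ref{DG}(ii) shows that $\hat v_*(0,t)=0$ for every $t<0$. Let $T_0=T_{\hat b}(\frac12,1)$. By Lemma \ref{DG}(i), every interval $(t-2T_0,t)$ contains a set of positive measure of times $t'$ with
\[
|\{v(\cdot,t')\ge\tfrac12\}\cap B_2|\ge\tau/2 .
\]
Take $h(\sigma)=(k-\sigma)_+$ with $k\le\frac12$, and a cutoff function $\phi\le1$ in $B_3$ which equals $1$ on $B_2$. Put
\[
z(t)=\int\Big(1-\frac{G(v)}{G(0)}\Big)\phi^p\,dx .
\]
Then $z(t')\ge\tau/2$, and $z'\ge-Ck^{p-1}/b(k)$ by \eqref{class} and \eqref{bprop}. As $q_0<p-1$, we can fix $k$ so small that $z\ge\tau/4$ a.e.\ in $(-\infty,0)$. Since $G$ is continuous, this yields \eqref{measure} with $R=3$ and $I'=(-\infty,0)$.

Let $T=T_b(\epsilon,1)$. Using $q_0<p-1$ again, we have
\[
G_{k_0,\epsilon}\le\int_0^1(\sigma+\epsilon)^{1-p}\,db(\sigma)\le C\epsilon^{q_0+1-p}\le CT .
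\]
Integrating \eqref{log} over $(-2T,0)$, we obtain
\[
|\{v\le\epsilon\}\cap(B_2\times(-2T,0))|\le CT\Big(\log\frac{k_0}{2\epsilon}\Big)^{-p}.
\]
For small $\epsilon$, Lemma \ref{DG}(i) gives $v_*(0,0)>0$.
\end{proof}

\begin{Lemma}\label{fast}
If $q_0\ge p-1$ and $v_*(0,0)=0$, then $v(\cdot,t)\to0$ in $L^1_{\loc}(\R^n)$ as $t\to0$ outside a null set.
\end{Lemma}

\begin{proof}
If the conclusion fails, then Lemma \ref{compact}(ii) gives \eqref{measure} on an interval $I'=(t_1,0)$. We show that this implies $v_*(0,0)>0$.

\smallskip\noindent\textbf{The case $q_0=p-1$.} Here $G_{k_0,\epsilon}\le C\log(1/\epsilon)$. By \eqref{log}, the measure of $\{v\le\epsilon\}\cap(B_R\times I')$ tends to zero with $\epsilon$. Since $T_b(\epsilon,r)\asymp r^{ps}$, Lemma \ref{DG}(i) applies with a small fixed $r$ and a sufficiently small level $\epsilon$.

\smallskip\noindent\textbf{The case $q_0>p-1$.} With $\phi=(2R-|x|)_+$, let
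\[
Y=\inf_{0<k\le k_0}\ \inf_{t_1<t_2<0}\ \esssup_{t_2<t<0}\int_{\{v(\cdot,t)\le k\}}\phi^p\,dx .
\]
The integral does not increase when $k$ is decreased, and $T_b(k,R/2)\to0$ as $k\to0$. Hence Lemma \ref{DG}(i) gives $v_*(0,0)>0$ if $Y=0$.

Suppose that $Y>0$. Choose $r\in[R,2R)$ with $\int_{\R^n\setminus B_r}\phi^p\,dx\le Y/4$, and then $\gamma\in(0,\frac12)$ with
\[
c_1\Big(\log\frac1{2\gamma}\Big)^p\frac Y{4(2R)^p}\ge C_1+1 .
\]
Let $G=G_{k,\gamma k}$. By \eqref{ends}, for all small $k$,
\[
G(0)\le Ck^{q_0+1-p},\qquad G(0)-G(\gamma k)\ge h(\gamma k)b(\gamma k)\ge c(\gamma)k^{q_0+1-p}.
\]
Thus there is $\eta\in(0,\frac14)$, independent of $k$, such that $\Psi=G/G(0)$ satisfies
\begin{equation}\label{Psi}
\Psi\le(1-4\eta)\mathbf 1_{[0,k]}+4\eta\mathbf 1_{[0,\gamma k]} .
\end{equation}
Fix $t_2$ so that $\int_{\{v\le k\}}\phi^p\,dx\le(1+\eta)Y$ a.e.\ in $(t_2,0)$ for all small $k$, and put $y(t)=\int\Psi(v)\phi^p\,dx$. At a.e.\ time in $(t_2,0)$ with $y(t)>(1-\eta)Y$, inequality \eqref{Psi} forces $\int_{\{v\le\gamma k\}}\phi^p\,dx>Y/2$. By \eqref{log} and the choice of $r$ and $\gamma$,
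\[
G(0)\,y'\le C_1-(C_1+1)\mathbf 1_{\{y>(1-\eta)Y\}}\quad\text{in }(t_2,0).
\]
Consequently $y$ has a representative without upward jumps, which cannot cross the level $(1-\eta)Y$ upwards and which decreases at a rate of at least $1/G(0)$ above this level. Since $y\le\int\phi^p\,dx$ and $G(0)\to0$ as $k\to0$, we can fix $k$ so that $y\le(1-\eta)Y$ a.e.\ in $(t_2/2,0)$. Choose $k'>0$ with $\Psi(k')>1-\eta$. Then
\[
\esssup_{t_2/2<t<0}\int_{\{v(\cdot,t)\le k'\}}\phi^p\,dx\le\frac{(1-\eta)Y}{\Psi(k')}<Y,
\]
which contradicts the definition of $Y$.
\end{proof}

The last lemma is the only place where the second inequality in \eqref{range} enters. We use the conventions $x'=0$ if $d=0$ and $x''=0$ if $N=0$.

\begin{Lemma}\label{mass}
Let $q_0\ge p-1$ and $q_0(N-ps)\le N(p-1)$. If $v_*(0,0)=0$, then for every $T>0$,
\[
\lim_{R\to\infty}R^{-d}\esssup_{-T<t<0}\int_{\{|x'|<R,\ |x''|<2\}}b(v(x,t))\,dx=0 .
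\]
\end{Lemma}

\begin{proof}
Fix $\ell\ge q_0$ with $\ell>p-1$ and $N(\ell+1-p)\le ps\ell$. We may take $\ell=q_0$, unless $q_0=p-1$, in which case a slightly larger number will do. Let $0<\gamma<\frac12\min\{1,p-1\}$. The constants below do not depend on $\gamma$ or $R$. Put
\[
F(\sigma)=\int_0^\sigma\rho^{-\gamma}\,db(\rho),\qquad\theta=\frac{p-1-\gamma}{\ell-\gamma}.
\]
Then $F$ is continuous, $F(0)=0$ and $F(\sigma)\ge\sigma^{-\gamma}b(\sigma)\ge c\sigma^{\ell-\gamma}$. For $h(\sigma)=(\sigma+\epsilon)^{-\gamma}$ we have $W(\sigma)=\gamma^{1-p}(\sigma+\epsilon)^{p-1-\gamma}$. Letting $\epsilon\to0$ in \eqref{class}, we get
\begin{equation}\label{F}
\frac d{dt}\int F(v)\phi^p\,dx\ge-C\gamma^{1-p}\int F(v)^\theta\,\Gamma_\phi\,dx .
\end{equation}
Write $\langle x''\rangle=\max\{1,|x''|/2\}$ and choose
\[
\phi=\psi^l,\qquad l=\frac\ell{\ell+1-p},\qquad\psi(x)=\min\Big\{1,\Big(2-\frac{|x'|}R\Big)_+\Big\}\big(1-\gamma\log\langle x''\rangle\big)_+ .
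\]
We have
\[
\psi(x)-\inf_{B_\rho(x)}\psi\le\min\Big\{1,\frac\rho R\Big\}+\gamma\log\Big(1+\frac\rho{\langle x''\rangle}\Big).
\]
Moreover, $l-1\ge l\theta$, and $\langle x''\rangle\le e^{1/\gamma}$ on the support of $\psi$. If $R$ is large in terms of $\gamma$, it follows that
\[
\Gamma_\phi\le l^p\psi^{(l-1)p}\Gamma_\psi\le C\phi^{p\theta}\big(R^{-ps}+\gamma^p\langle x''\rangle^{-ps}\big)\le C\gamma^p\phi^{p\theta}\langle x''\rangle^{-ps}.
\]
The choice of $\ell$ gives $ps/(1-\theta)\ge N(1-\gamma/\ell)$, and hence
\[
\int_{\{\psi>0\}}\langle x''\rangle^{-\frac{ps}{1-\theta}}\,dx\le\frac{CR^d}\gamma .
\]
Let $y(t)=R^{-d}\int F(v)\phi^p\,dx$. By \eqref{F} and H\"older's inequality,
\[
y'\ge-C\gamma^{1-p}\gamma^p\gamma^{\theta-1}y^\theta=-C\gamma^\theta y^\theta .
\]
By Lemma \ref{fast}, $y(t)\to0$ as $t\to0$ outside a null set. Thus $Y=\esssup_{(-T,0)}y$ satisfies $Y\le CT\gamma^\theta Y^\theta$, that is, $Y\le(CT\gamma^\theta)^{1/(1-\theta)}$. Since $F\ge b$, the claim follows by letting first $R\to\infty$ and then $\gamma\to0$, in which case $\theta\to(p-1)/\ell\in(0,1)$.
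\end{proof}

\section{Proof of the main results}

We begin with the reduction of oscillation.

\begin{Lemma}\label{osc}
Under the assumptions of Theorem \ref{thm1} there exists $\lambda\in(0,\frac12]$, depending only on the data, such that every normalized solution $v$ in $Q_1$ with $\delta\le1$ satisfies
\[
\essosc_{Q_\lambda}v\le1-\lambda .
\]
\end{Lemma}

\begin{proof}
We treat (D) and each of the finitely many values of $d$ separately. Suppose that the claim fails for $\lambda=j^{-2}$, $j=2,3,\dots$. After a dilation we obtain normalized solutions $v_j$ in $Q_j$ with $\delta_j=j^{-ps}$ and $\essosc_{Q_{1/j}}v_j>1-j^{-2}$. Let $v$ and $b$ be given by Lemma \ref{compact}. By part (iii) of that lemma,
\[
v_*(0,0)=\hat v_*(0,0)=0 .
\]
By Lemma \ref{slow}, the exponents $q_0$ and $q_1$ are not both smaller than $p-1$. By Lemma \ref{fast} they are not both at least $p-1$, since $v+\hat v=1$. Interchanging $v$ and $\hat v$ if necessary, we therefore have
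\begin{equation}\label{mixed}
q_1=\min\{1,q\}<p-1\le\max\{1,q\}=q_0 .
\end{equation}

\noindent\textbf{Assumption (i).} We claim that the set
\[
P=\{z\in V:\hat v_*(z,0)>0\}
\]
is empty. It is relatively open in $V$ and does not contain $0$. Suppose that $z\in P$, and let $x_0$ be a point of $V\setminus P$ nearest to $z$. With $\vartheta$ from Lemma \ref{levy}, the compact set
\[
K=\{y\in V:|y-z|\le\vartheta|z-x_0|\}
\]
is contained in $P$. By Lemma \ref{compact}(iii) and a finite covering, there is $\eta>0$ such that $\hat v_j\ge\eta$ a.e.\ in $(K+B_\eta)\times(-\eta^{ps},0)$ for all large $j$. For a.e.\ $(x,t)\in Q_\eta(x_0,0)$, condition (L$_d$) and \eqref{hit} give
\[
\mu_j(x,\{\hat v_j(\cdot,t)\ge\eta\})\ge\nu_j(K-x_0)\ge c|z-x_0|^{-ps}.
\]
Lemma \ref{source} now shows that $x_0\in P$. This contradiction proves the claim.

Let $T_0=T_{\hat b}(\frac12,1)$. Since $P$ is empty, Lemma \ref{DG}(i) implies
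\[
|\{v\ge\tfrac12\}\cap(B_2(z)\times(-2T_0,0))|>\tau T_0\quad\text{for every }z\in V .
\]
Summing over $z\in4\mathbb Z^d\times\{0\}$ with $|z|<R-2$, we find that
\[
\int_{-2T_0}^0\int_{\{|x'|<R,\ |x''|<2\}}b(v)\,dx\,dt\ge cR^d
\]
for large $R$. But \eqref{range} and \eqref{mixed} give $q_0(N-ps)\le N(p-1)$, so this contradicts Lemma \ref{mass}.

\smallskip\noindent\textbf{Assumption (ii).} By Lemma \ref{fast} and Lemma \ref{compact}(ii), there is $t_1<0$ such that
\[
|\{v_j(\cdot,t)>\tfrac12\}\cap B_2|\le\Lambda^{-1}
\]
for a.e.\ $t\in(t_1,0)$ and all large $j$. For these times and $x\in B_1$, condition (D) gives $\mu_j(x,\{\hat v_j(\cdot,t)\ge\frac12\})\ge\Lambda^{-1}$. Lemma \ref{source} yields $\hat v_*(0,0)>0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By scaling we may assume that $(x_0,t_0)=(0,0)$ and $r=M=1$. For a small $\kappa_0$ depending on the data, the function
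\[
v(x,t)=\tfrac12\big(1+u(\kappa_0x,2^{2-p}\kappa_0^{ps}t)\big)
\]
is a normalized solution in $Q_1$, with $m=-\frac12$ and $\delta\le1$. It is therefore enough to prove a power decay of the oscillation for an arbitrary normalized solution $v$ in $Q_1$ with $\delta\le1$.

Let $\omega=1-\lambda$. By Lemma \ref{osc}, the essential range of $v$ in $Q_\lambda$ lies in an interval $[l,l+\omega]\subset[0,1]$. Let $\tilde v=\min\{\max\{v,l\},l+\omega\}$. For $-\lambda^{ps}<t<0$, this truncation changes $v$ only outside $B_\lambda$. By (U), the function $\tilde v$ solves the equation in $Q_{\lambda/2}$ with a right-hand side bounded by $1+C\lambda^{-ps}$. Put
\[
v_1(x,t)=\frac{\tilde v(\kappa x,\theta\kappa^{ps}t)-l}\omega,\qquad\theta=\big(b(l+\omega)-b(l)\big)\omega^{1-p}.
\]
By \eqref{bprop} we have $c\le\theta\le2^{p-1}$. For small $\kappa$, the function $v_1$ is a normalized solution in $Q_1$ for a rescaled operator, with parameters
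\[
\frac{b(l+\omega\sigma)-b(l)}{b(l+\omega)-b(l)}\in\mathcal B\qquad\text{and}\qquad\kappa^{ps}\omega^{1-p}(1+C\lambda^{-ps})\le1 .
\]
Here $\kappa$ depends only on the data, so the construction can be repeated. We obtain $\rho_0\in(0,1)$, depending only on the data, such that $\essosc_{Q_{\rho_0^i}}v\le\omega^i$ for every $i$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q_0=\max\{1,q\}$ and $q_1=\min\{1,q\}$. The assumption means that
\begin{equation}\label{fail}
q_1<p-1\qquad\text{and}\qquad q_0(N-ps)>N(p-1).
\end{equation}
In particular, $N>ps$ and $q\ne1$. In the first four steps we work in $\R^N$ with
\[
\mu_0(x,dy)=\mathbf 1_{\{e^{-1}<|x|/|y|<e\}}|x-y|^{-N-ps}\,dy,
\]
and constants depend only on $N$, $p$, $q$ and $s$.

\smallskip\noindent\textbf{Step 1: The measure.} Condition (U) is clear. For $i\in\mathbb Z$ let $\rho_i=e^{-i/2}$ and $A_i=B_{\rho_i}\setminus B_{\rho_{i+1}}$. Let $w_i$ be the mean value of $w$ over $A_i$, and put $E_i=\E(w;A_i\cup A_{i+1})^{1/p}$. No pair of points of $A_i\cup A_{i+1}$ is omitted from $\mu_0$, so
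\[
\|w-w_i\|_{L^p(A_i)}+\rho_i^{N/p}|w_i-w_{i+1}|\le C\rho_i^sE_i .
\]
Telescoping the mean values and summing geometric series, we obtain
\begin{equation}\label{annuli}
\|w-w_l\|_{L^p(B_{\rho_l})}\le C\sum_{i\ge l}\rho_i^sE_i\le C\rho_l^s\,\E(w;B_{\rho_l})^{1/p}.
\end{equation}
If $|x_0|\ge3r$, then no pair of points of $B_r(x_0)$ is omitted. Otherwise $B_r(x_0)\subset B_{\rho_l}\subset B_{10r}(x_0)$ for some $l$. In both cases (P) follows.

The omitted pairs contribute at most $C\sum_l\rho_l^{-ps}\|w-w_l\|^p_{L^p(B_{\rho_l})}$ to the double integral in \eqref{comparable}. By \eqref{annuli} and Young's inequality for sequences, this is at most $C\sum_iE_i^p\le C\E(w;\R^N)$. This proves \eqref{comparable}.

\smallskip\noindent\textbf{Step 2: The solution.} Let $b(\sigma)=\sigma^q$ if $q>1$, and $b(\sigma)=1-(1-\sigma)^q$ if $q<1$. We construct a solution of $\partial_tb(v)+\mathcal Lv=0$. Then $u=v$, respectively $u=1-v$, solves \eqref{maineqn}. Put
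\[
\gamma_0=\frac{N-ps}{p-1},\qquad\gamma_1=\frac{ps}{p-1-q_1}.
\]
Fix a smooth function $U:\R\to(0,1)$ with $U'<0$, such that $U(\xi)=e^{-\gamma_0\xi}$ near $+\infty$ and $U(\xi)=1-e^{\gamma_1\xi}$ near $-\infty$. Note that $|U''|\le C|U'|$. Define
\[
v(x,t)=U\Big(\log\frac{|x|}{(-t)^{1/(ps)}}\Big)\quad\text{for }t<0,\qquad v(x,t)=0\quad\text{for }t\ge0 .
\]
Then $v\to1$ as $x\to0$ for fixed $t<0$, and $v\to0$ as $t\to0$ for fixed $x\ne0$. Hence $\essosc_{Q_r}v=1$ for every $r>0$.

Let
\[
\Phi(\xi)=-\frac1{ps}\int_{-\infty}^\xi e^{N\eta}(b\circ U)'(\eta)\,d\eta .
\]
We have $\Phi'\asymp e^{(N+q_1\gamma_1)\xi}$ near $-\infty$ and $\Phi'\asymp e^{(N-q_0\gamma_0)\xi}$ near $+\infty$. By \eqref{fail} we have $q_0\gamma_0>N$, so $\Phi$ has a finite positive limit at $+\infty$. The choice of $\gamma_0$ and $\gamma_1$ now gives
\begin{equation}\label{Phi}
\Phi(\xi)\asymp e^{(N-ps)\xi}|U'(\xi)|^{p-1},\qquad0<\Phi'\le C\Phi\quad\text{on }\R .
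\end{equation}
We shall take $a(x,y,t)=a_0((-t)^{-1/(ps)}x,(-t)^{-1/(ps)}y)$ for $t<0$, and $a=1$ for $t\ge0$. By scaling, it suffices to solve the equation at $t=-1$, where it reads
\begin{equation}\label{profile}
|x|^N\mathcal Lv(x,-1)=\Phi'(\xi),\qquad\xi=\log|x| .
\end{equation}

\noindent\textbf{Step 3: The coefficient.} For $0<\sigma<1$ let
\[
J_0(\xi,\sigma)=\big(U(\xi)-U(\xi+\sigma)\big)^{p-1}e^{(N-ps)(\xi+\sigma/2)}\int_{S^{N-1}}(2\cosh\sigma-2\omega_1)^{-\frac{N+ps}2}\,d\omega .
\]
The integral over the sphere is comparable to $\sigma^{-1-ps}$. By \eqref{Phi} and $|U''|\le C|U'|$,
\begin{equation}\label{J0}
J_0\asymp\Phi(\xi)\sigma^{p-2-ps},\qquad|\partial_\xi J_0|\le CJ_0 .
\end{equation}
Given a function $J$, define a symmetric coefficient by $a_0(x,y)=J(\xi,\sigma)/J_0(\xi,\sigma)$ when $\{|x|,|y|\}=\{e^\xi,e^{\xi+\sigma}\}$ with $0<\sigma<1$, and by $a_0=1$ for all other pairs. In polar coordinates,
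\begin{equation}\label{polar}
|x|^N\mathcal Lv(x,-1)=\int_0^1\big(J(\xi,\sigma)-J(\xi-\sigma,\sigma)\big)\,d\sigma=\mathcal F[J]'(\xi),
\end{equation}
where the principal value is taken by omitting $\sigma<\epsilon$, and
\[
\mathcal F[J](\xi)=\int_0^1\int_{\xi-\sigma}^\xi J(\eta,\sigma)\,d\eta\,d\sigma .
\]
Thus we need a function $J\asymp J_0$ with $\mathcal F[J]=\Phi$.

Let $0<\lambda<\frac12$ and
\[
J_1(\xi,\sigma)=\frac2{3\lambda^2}\,\Phi(\xi)\,\mathbf 1_{[\lambda,2\lambda]}(\sigma).
\]
Then $\mathcal F[J_1]$ is an average of translates of $\Phi$ by at most $2\lambda$. Since $\sigma^{p-1-ps}$ is integrable, \eqref{J0} gives $|\mathcal F[J_0]|+|\mathcal F[J_0]'|\le C\Phi$. Hence the error $\Psi=\Phi-\mathcal F[\lambda J_0+J_1]$ satisfies
\[
|\Psi|\le C\lambda\Phi,\qquad|\Psi'|\le C\Phi,
\]
with $C$ independent of $\lambda$. Choose $\chi\in C_c^\infty(\lambda,2\lambda)$ with $\int\chi\,d\sigma=1$, $|\chi|\le C/\lambda$ and $|\chi'|\le C/\lambda^2$, and put
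\[
J_2(\xi,\sigma)=\Psi'(\xi)\chi(\sigma)-\Psi(\xi)\chi'(\sigma).
\]
An integration by parts in $\sigma$ gives
\[
\mathcal F[J_2](\xi)=\int\chi(\sigma)\big(\Psi(\xi)-\Psi(\xi-\sigma)\big)\,d\sigma+\int\chi(\sigma)\Psi(\xi-\sigma)\,d\sigma=\Psi(\xi).
\]
Moreover, $|J_2|\le C\lambda J_1$. Fix $\lambda$ so small that $|J_2|\le J_1$, and let $J=\lambda J_0+J_1+J_2$. Then $\mathcal F[J]=\Phi$, and $\lambda J_0\le J\le C(\lambda)J_0$ by \eqref{J0}. Thus $a_0$ lies between two positive constants and \eqref{profile} holds. By \eqref{J0}, the principal value in \eqref{polar} converges locally uniformly in $\R^N\setminus\{0\}$.

\smallskip\noindent\textbf{Step 4: The weak formulation.} By \eqref{J0} and the boundedness of $\Phi$, for $t<0$,
\[
\E(v(\cdot,t);\R^N)\le C(-t)^{\frac{N-ps}{ps}}\int_\R\Phi|U'|\,d\xi\le C(-t)^{\frac{N-ps}{ps}} .
\]
Let $\varphi$ be a test function supported in $\{x\ne0,\ t\ne0\}$. For the operator truncated to $\sigma>\epsilon$, symmetry gives $\E_t(v,\varphi)=\int\varphi\,\mathcal Lv\,dx$. Letting $\epsilon\to0$ and using dominated convergence, we obtain the weak formulation for $\varphi$.

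The restriction $t\ne0$ is removed by a cutoff in time, since $b(v(\cdot,t))\to0$ in $L^1_{\loc}$ as $t\to0$. To remove the restriction $x\ne0$, let $\chi_\epsilon(x)=\min\{1,(2-|x|/\epsilon)_+\}$. For any test function $\varphi$,
\[
\int\E(\chi_\epsilon\varphi;\R^N)\,dt\le C(\varphi)\,\epsilon^{N-ps}+C\iiint\chi_\epsilon(x)^p|\varphi(x,t)-\varphi(y,t)|^p\,d\mu_0\,dt .
\]
This tends to zero with $\epsilon$, because $N>ps$. Hence $v$ is a weak solution in $\R^N\times\R$, and the proof is complete for $d=0$.

\smallskip\noindent\textbf{Step 5: The case $d\ge1$.} Let
\[
\mu(x,dy)=|x'-y'|^{-d-ps}\,dy'\,\delta_{x''}(dy'')+\delta_{x'}(dy')\,\mu_0(x'',dy''),
\]
where $\delta_{x'}$ and $\delta_{x''}$ are Dirac measures. Conditions (U) and (L$_d$) are clear. To obtain (P), we apply the Poincar\'e inequalities of the two factors on a product of balls, using
\[
|w(x',x'')-w(y',y'')|\le|w(x',x'')-w(y',x'')|+|w(y',x'')-w(y',y'')| .
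\]
We take the coefficient $a(x'',y'',t)$ and the function $u(x'',t)$ constructed above. The first part of $\mu$ does not act on $u$, so $u$ is a weak solution in $\R^n\times\R$ by Fubini's theorem. Its essential oscillation is $1$ in every cylinder $Q_r(z,0)$ with $z\in V$.
\end{proof}

\end{document}
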